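\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tP}{\tilde{\mathsf{P}}}
\newcommand{\tE}{\tilde{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{\overline{\Phi}}
\newcommand{\vpi}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Gaussian tail comparison for Talagrand's convex distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\P$ be a product probability measure, let $d_A$ be Talagrand's convex
distance to a set $A$, and let $Z\sim N(0,1)$. Suppose that
$\P(A)\ge\P(Z\le z)$. It is shown that, for all $t\ge0$, one has
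$\P(d_A\ge t)\le200\,\P(Z\ge z+t)$ if $z\le0$, and
$\P(d_A\ge\sqrt{t^2+12}\,)\le\P(Z\ge z+t)$ if $z\ge0$.
The first bound is the best possible for all $z\le 0$ and $t$, up to the constant
factor. In particular, $\P(d_A\ge t)\le\frac{80}t\,e^{-t^2/2}$ when
$\P(A)\ge\frac12$. This answers a question asked by Talagrand in 1995 about the
shift in the exponent of his inequality.
\end{abstract}

\section{Introduction and summary}\label{intro}

Let $\P=\mu_1\otimes\dots\otimes\mu_n$ be a product of Borel probability
measures on a product $\Omega=\Omega_1\times\dots\times\Omega_n$ of Polish
spaces. For $x,x'\in\Omega$, let $\Delta(x,x')\in\{0,1\}^n$ be the indicator
vector of the set $\{i\colon x_i\ne x'_i\}$. The convex distance from $x$ to a
nonempty Borel set $A\subseteq\Omega$ is
\begin{equation}\label{eq:d}
\begin{aligned}
d_A(x)&:=\min\big\{|v|\colon v\in\conv\{\Delta(x,x')\colon x'\in A\}\big\}\\
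&\phantom{:}=\max_{a}\,\min_{x'\in A}\,\langle a,\Delta(x,x')\rangle,
\end{aligned}
\end{equation}
where $|\cdot|$ is the Euclidean norm and $a$ runs over the vectors in
$[0,\infty)^n$ with $|a|\le1$. Write $\vpi$, $\Phi$ and $\ps:=1-\Phi$ for the
density, the distribution function and the tail of a standard normal random
variable $Z$.

The model for inequalities on $d_A$ is the Gaussian isoperimetric inequality of
Sudakov and Tsirelson \cite{st} and Borell \cite{borell}. If a set has standard
Gaussian measure at least $\Phi(z)$, then the points at Euclidean distance at
least $t>0$ from it have measure at most $\ps(z+t)$. For a set of measure
$\frac12$ and large $t$, this is of the order of $\frac1t\,e^{-t^2/2}$.

Talagrand \cite[Sections 4.1 and 4.2]{tal} proved that, in any product space,
\[
\P(d_A\ge t)\le\P(A)^{-\beta}\exp\Big(-\frac{\beta t^2}{2(\beta+1)}\Big)
\quad\text{for all }\beta>0,\ t\ge0 .
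\]
The case $\beta=1$ is the familiar convex distance inequality. The best choice
of $\beta$ gives
\begin{equation}\label{eq:tal}
\P(d_A\ge t)\le e^{-(t-t_A)^2/2}
\quad\text{for}\quad t\ge t_A:=\sqrt{2\ln(1/\P(A))}.
\end{equation}
He showed that the coefficient $\frac12$ in \eqref{eq:tal} cannot be improved,
and he asked whether the shift $t_A$ can be removed. Some lower bound on $\P(A)$
is clearly needed for this. The main case is $\P(A)=\frac12$, which corresponds
to deviations from a median. There the bound \eqref{eq:tal} equals
$\frac12e^{-t^2/2+ct}$ with $c\approx1.18$, and so it exceeds the Gaussian
bound by a factor exponential in $t$.

Marton \cite{marton} and Dembo \cite{dembo} obtained such inequalities by
couplings. Ledoux \cite{ledoux}, Samson \cite{samson}, and Boucheron, Lugosi and
Massart \cite{blm09,blm} gave related bounds for deviations from the mean, such
as $\P(d_A\ge\E d_A+t)\le e^{-t^2/2}$. Since $\E d_A$ need not be small when
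$\P(A)=\frac12$, these also lose a factor exponential in $t$. As far as we know,
so do all other bounds for $d_A$ in the literature.

Bounds by a constant multiple of the normal tail are known for simpler objects.
For Rademacher sums they go back to Eaton \cite{eaton} and Pinelis \cite{pin94},
who used truncated moments in place of exponential ones. For functions with
bounded differences, centered at the mean, see Pinelis \cite{pin06} and Bentkus
\cite{bentkus}. In these results the weights $a_i$ are fixed in advance, whereas
in \eqref{eq:d} they depend on $x$. The Gaussian profile and Gaussian constants
also appear in boundary and gradient inequalities on the discrete cube; see
Bobkov \cite{bobkov} and the recent papers \cite{dirx,hw}.

Bobkov, G\"otze and Houdr\'e \cite{bgh} proved the Rademacher--Gaussian tail
comparison by induction on the number of summands, with a moment inequality
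covering small thresholds. Pinelis \cite{pin07} came within about $1\%$ of the
best constant, later found in \cite{bd}. His idea was to run the induction not
on the normal tail, but on a piecewise defined perturbation of it, fitted to the
region where the moment inequality takes over.

Here this idea is combined with Talagrand's recursion for $d_A$. The result is
that the Gaussian isoperimetric bound holds in every product space, up to
absolute constants.

\begin{theorem}[Main]\label{th:main}
Let $z\in\R$, $t\ge0$, and $\P(A)\ge\Phi(z)$. Then
\begin{alignat}{2}
\P(d_A\ge t)&\le200\,\ps(z+t)&\quad&\text{if }z\le0,\label{eq:main1}\\
\P\big(d_A\ge\sqrt{t^2+12}\,\big)&\le\ps(z+t)&&\text{if }z\ge0.\label{eq:main2}
\end{alignat}
On the other hand, the supremum $\Psi(z,t)$ of $\P(d_A\ge t)$ over all product
spaces and all $A$ with $\P(A)\ge\Phi(z)$ is at least $\ps(z+t)$.
\end{theorem}

Thus, the correct shift in \eqref{eq:tal} is $-\Phi^{-1}(\P(A))$. If
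$\P(A)<\frac12$, it is positive and cannot be removed. If $\P(A)\ge\frac12$,
then
\[
\P(d_A\ge t)\le\min\Big(100,\frac{80}t\Big)\,e^{-t^2/2}
\quad\text{for all }t>0.
\]
So in this case $t_A$ can simply be deleted from \eqref{eq:tal} for $t\ge80$,
and for all $t$ at the cost of a constant factor. We do not know whether that
factor is needed for $t<80$.

The constants $200$ and $12$ are not optimal, but they cannot be replaced by $1$
and $0$. Indeed, for $n=1$ one has $d_A=1$ outside $A$. So the best constant in
\eqref{eq:main1} is at least $1/(2\ps(1))\approx3.15$, and the best one in
\eqref{eq:main2} is at least $1$. The same example shows that \eqref{eq:main1}
cannot hold for all $z>0$ with any absolute constant.

We give one application. Let $f$ be a convex function on $[0,1]^n$ that is
$1$-Lipschitz for the Euclidean norm, let $M$ be a median of $f$ under $\P$, and
let $A:=\{f\le M\}$. If $v=\sum_j\theta_j\Delta(x,x^j)$ is a convex combination
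with $x^j\in A$, then the point $\sum_j\theta_jx^j$ lies in $A$, within distance
$|v|$ of $x$. Hence $f\le M+d_A$, which gives the following.

\begin{corollary}\label{cor}
Let $X$ be a random vector with independent coordinates in $[0,1]$, let $f$ be
convex and $1$-Lipschitz on $[0,1]^n$, and let $M$ be a median of $f(X)$. Then
$\P(f(X)\ge M+t)\le200\,\P(Z\ge t)$ for all $t\ge0$.
\end{corollary}

This too is the best possible up to the constant factor. Indeed, our examples
for the lower bound on $\Psi$ are on $\{0,1\}^n$, where $d_A$ is the Euclidean
distance to $\conv A$. We obtain no new bound for deviations below the median.

\section{Proof of Theorem~\ref{th:main}}\label{proof}

The lower bound on $\Psi$ is Lemma~\ref{lem:lower}. The upper bounds come from
Theorem~\ref{th:refined} and Lemma~\ref{lem:tail}. All three are stated in
Subsection~\ref{statements}, and the lemmas are proved in
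Subsection~\ref{proofs}.

The quantity controlled by induction is $\E(d_A^2-s)_+$, where
$u_+:=\max(u,0)$. A natural guess for a bound is a multiple of
$\ps(z+\sqrt s)$, but this is too small in two places. For $n=1$ and $0<s<1$ the
quantity equals $(1-s)(1-\P(A))$, which is too large as $z\to\infty$. For
$z=-\sqrt s$ it can grow like $\sqrt s$. The function $h$ in \eqref{eq:h}
corrects the first defect by a piecewise change of $\sqrt s$, and the second by
an added term. It plays the part of the perturbed tail in \cite{pin07}. The main
point, Lemma~\ref{lem:K}, is that $h$ is preserved by the induction step.

\subsection{The lemmas and the proof of Theorem~\ref{th:refined}}
\label{statements}

\begin{lemma}\label{lem:lower}
For all $z\in\R$ and $t\ge0$, one has $\Psi(z,t)\ge\ps(z+t)$.
\end{lemma}

Put $\de:=1/\sqrt{12}=0.288\ldots$ and, for $y,z\in\R$ and $s\ge0$, define
\begin{align}
G(y)&:=\E(Z-y)_+=\vpi(y)-y\ps(y),\notag\\
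\rho(s)&:=
\begin{cases}
\de\,(s-1)&\text{if }0\le s\le7,\\
\sqrt{s-4}&\text{if }s\ge7,
\end{cases}\notag\\
h(z,s)&:=\ps\big(z+\rho(s)\big)+\rho(s)\,G\big(z+\rho(s)\big).\label{eq:h}
\end{align}
The function $\rho$ is continuously differentiable, and
\begin{equation}\label{eq:rho'}
\rho'=\frac1{2\sigma}\le\de,\quad\text{where}\quad
\sigma(s):=\max\big(\rho(s),\sqrt3\,\big)=\sqrt{\max(s-4,3)}.
\end{equation}
The region $R:=\{(z,s)\colon s\ge0,\ z+\rho(s)\ge-\de\}$ is the union of
\begin{align*}
R_0&:=\{(z,s)\in R\colon s\ge1,\ z+\rho(s)\ge0\},\\
R_1&:=\{(z,s)\in R\colon s\le1\},\\
R_2&:=\{(z,s)\in R\colon s\ge1,\ z+\rho(s)\le0\}.
\end{align*}

\begin{theorem}[Refined]\label{th:refined}
If $(z,s)\in R$ and $\P(A)>\Phi(z)$, then
\begin{equation}\label{eq:refined}
\E(d_A^2-s)_+\le4h(z,s).
\end{equation}
\end{theorem}

For $(z,s)\in R_0$ it is enough to assume $\P(A)\ge\Phi(z)$: apply the theorem
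with $z-\varepsilon$ in place of $z$ and let $\varepsilon\downarrow0$. So the
next lemma completes the deduction of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:tail}
Fix $A$ and $z$. If \eqref{eq:refined} holds for all $s$ with $(z,s)\in R_0$,
then \eqref{eq:main1} and \eqref{eq:main2} hold for all $t\ge0$.
\end{lemma}

For $I\subseteq\{1,\dots,n\}$, the set of points that agree on $I$ with some
point of $A$ is analytic, and it is closed if $A$ is compact. These finitely
many sets determine $d_A$. So $d_A$ is universally measurable, and it is Borel
for compact $A$. Since $d_A$ can only increase when $A$ shrinks, by inner
regularity it suffices to prove Theorem~\ref{th:refined} for compact $A$.

We allow $n=0$, in which case $\Omega$ is a single point and $d_A=0$. For
$n\ge1$, let $\tP$ and $\tE$ refer to the first $n-1$ coordinates. For compact
$A$ and $\om\in\Omega_n$, consider the compact sets
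\[
A_\om:=\{\tilde x\colon(\tilde x,\om)\in A\}\quad\text{and}\quad
B:=\bigcup_{\om\in\Omega_n}A_\om .
\]
The next two lemmas are known; see \cite{tal} for the first and
\cite{marton,blm09} for the second. Their short proofs are included.

\begin{lemma}\label{lem:rec}
For nonempty compact $A$, $\om\in\Omega_n$, and $p\in[0,1]$,
\[
d_A(\cdot,\om)^2\le p^2+(1-p)\,d_{A_\om}^2+p\,d_B^2 .
\]
Here $A_\om$ is assumed nonempty if $p<1$, and the middle term is omitted if
$p=1$.
\end{lemma}

Let $\ell(z):=\sqrt{-2\ln\Phi(z)}$.

\begin{lemma}\label{lem:moments}
If $A$ is compact and $\P(A)\ge\Phi(z)$, then $\E d_A^2\le\ell(z)^2$ and, for
all $s$,
\[
\E(d_A^2-s)_+\le\big(\ell(z)^2-s\big)_++\ell(z).
\]
\end{lemma}

These bounds are enough on the two strips $R_1$ and $R_2$.

\begin{lemma}[$R_1$]\label{lem:R1}
On $R_1$, one has $\ell(z)^2\le4h(z,s)$.
\end{lemma}

\begin{lemma}[$R_2$]\label{lem:R2}
On $R_2$, one has $\big(\ell(z)^2-s\big)_++\ell(z)\le4h(z,s)$.
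\end{lemma}

To deal with $R_0$, define for $s\ge1$, $z\in\R$, and $\alpha,p\in[0,1]$
\begin{align*}
\la(z,s)&:=\frac{\vpi(z+\rho(s))+\rho(s)\,\ps(z+\rho(s))}{\vpi(z)}>0,\\
T_{z,s}(\alpha)&:=h(z,s)+\la(z,s)\big(\Phi(z)-\alpha\big),\\
s_1&:=s+p^2,\qquad s_2:=s+p^2-2p,\qquad \xi(p):=\rho(s_1)-\rho(s_2),\\
K(p)&:=(1-p)\,h\big(z-\xi(p),s_1\big)+p\,h(z,s_2)
-T_{z,s}\big(\Phi(z-\xi(p))\big).
\end{align*}
Note that
\begin{equation}\label{eq:s12}
s-1\le s_2\le s\le s_1\quad\text{and}\quad p^2+(1-p)s_1+ps_2=s .
\end{equation}

\begin{lemma}\label{lem:tangent}
For $s\ge1$ and all real $z$ and $z_*$, one has
$T_{z_*,s}(\Phi(z))\le h(z,s)$.
\end{lemma}

\begin{lemma}[$R_0$]\label{lem:K}
If $(z,s)\in R_0$, then $K(p)\le0$ for all $p\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
Let $A$ be compact. On $R_1\cup R_2$, inequality \eqref{eq:refined} holds for
every $n$, by Lemmas~\ref{lem:moments}, \ref{lem:R1} and \ref{lem:R2}. On $R_0$
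we use induction on $n$. For $n=0$ the left-hand side is $0$, while $h>0$ on
$R_0$. So let $n\ge1$ and $(z,s)\in R_0$, and suppose that the theorem holds on
all of $R$ for $n-1$ factors.

Put $\theta:=\Phi(z)/\P(A)\in(0,1)$, and define $z_*$ and $\alpha_\om$ by
\[
\Phi(z_*)=\theta\,\tP(B),\qquad\alpha_\om:=\theta\,\tP(A_\om).
\]
Then $z\le z_*<\infty$, so that $(z_*,s)\in R_0$. Also,
$0\le\alpha_\om\le\Phi(z_*)$ and $\int\alpha_\om\,\mu_n(d\om)=\Phi(z)$. We claim
that for every $\om$
\begin{equation}\label{eq:slice}
\tE\big(d_A(\cdot,\om)^2-s\big)_+\le4\,T_{z_*,s}(\alpha_\om).
\end{equation}

For every $p\in[0,1]$, the points $(z_*-\xi(p),s_1)$ and $(z_*,s_2)$ belong to
$R$. Indeed, $s_1\ge s_2\ge0$ and, by \eqref{eq:rho'} and \eqref{eq:s12},
\[
z_*-\xi(p)+\rho(s_1)=z_*+\rho(s_2)\ge z_*+\rho(s)-\de\ge-\de .
\]

Suppose first that $\alpha_\om\ge\Phi(z_*-\xi(1))$. Since $\xi$ is continuous
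and $\xi(0)=0$, there is some $p\in[0,1]$ with $\alpha_\om=\Phi(z_*-\xi(p))$. As
$\theta<1$, we have $\tP(A_\om)>\Phi(z_*-\xi(p))$ and $\tP(B)>\Phi(z_*)$. Use in
turn Lemma~\ref{lem:rec} with \eqref{eq:s12}, the induction hypothesis, and
Lemma~\ref{lem:K} at the point $(z_*,s)$:
\begin{align*}
\tE\big(d_A(\cdot,\om)^2-s\big)_+
&\le(1-p)\,\tE(d_{A_\om}^2-s_1)_++p\,\tE(d_B^2-s_2)_+\\
&\le4(1-p)\,h\big(z_*-\xi(p),s_1\big)+4p\,h(z_*,s_2)\\
&\le4\,T_{z_*,s}(\alpha_\om).
\end{align*}

Suppose now that $\alpha_\om<\Phi(z_*-\xi(1))$. The same steps with $p=1$ do not
involve $A_\om$, and they give the bound $4\,T_{z_*,s}(\Phi(z_*-\xi(1)))$. This
is at most $4\,T_{z_*,s}(\alpha_\om)$, because $T_{z_*,s}$ is decreasing.

So \eqref{eq:slice} holds. Integrate it in $\om$. Since $T_{z_*,s}$ is affine,
Lemma~\ref{lem:tangent} yields
\[
\E(d_A^2-s)_+\le4\,T_{z_*,s}(\Phi(z))\le4h(z,s).\qedhere
\]
\end{proof}

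\subsection{Proofs of the lemmas}\label{proofs}

We shall use the Mills ratio and its reciprocal,
\[
m(y):=\frac{\ps(y)}{\vpi(y)}=\int_0^\infty e^{-yu-u^2/2}\,du,
\qquad r:=\frac1m=-(\ln\ps)'.
\]
The integral shows that $m$ is decreasing and log-convex on $\R$, and hence
convex. Also, $m'(y)=ym(y)-1$. Therefore $r$ is increasing, the function
$r(y)-y=-m'(y)/m(y)$ is decreasing, and
\begin{equation}\label{eq:G}
G(y)=-\vpi(y)\,m'(y)=\ps(y)\big(r(y)-y\big),\qquad G'=-\ps .
\end{equation}
Since $\ps(u)\le\vpi(u)/y$ for $u\ge y>0$, integration in $u$ gives
\begin{equation}\label{eq:yG}
y\,G(y)\le\ps(y)\quad\text{for }y\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use the standard example of rare events; cf.\ \cite[Section~4.3]{tal}. Let
$\Omega=\{0,1\}^n$, $\mu_i(\{1\})=n^{-1/2}$, and $N(x):=\sum_ix_i$. As
$n\to\infty$, $(N-n^{1/2})/n^{1/4}$ tends to $Z$ in distribution. Fix $z'>z$ and
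let $A:=\{N\le n^{1/2}+z'n^{1/4}\}$, so that $\P(A)\ge\Phi(z)$ for large $n$. If
$N(x)>0$, the choice $a=x/\sqrt{N(x)}$ in \eqref{eq:d} gives
\[
d_A(x)\ge\frac{N(x)-n^{1/2}-z'n^{1/4}}{\sqrt{N(x)}}.
\]
The right-hand side tends to $Z-z'$ in distribution. Hence
$\Psi(z,t)\ge\ps(z'+t)$. Now let $z'\downarrow z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $y\ge\max(z,0)$, and choose $s\ge1$ with $\rho(s)=y-z$. Then $(z,s)\in R_0$
and $s=\rho(s)^2+4-(\sqrt3-\rho(s))_+^2\le(y-z)^2+4$. So
\begin{equation}\label{eq:stoploss}
\E\big(d_A^2-(y-z)^2-4\big)_+\le4\big(\ps(y)+(y-z)G(y)\big).
\end{equation}

If $z\ge0$, take $y=z+t$. By \eqref{eq:yG}, the right-hand side of
\eqref{eq:stoploss} is at most $8\ps(y)$, and Markov's inequality gives
\eqref{eq:main2}.

Let now $b:=-z\ge0$ and $u:=z+t$. If $u\le2.57$, then $200\,\ps(u)>1$ and
\eqref{eq:main1} is trivial. Otherwise take $y:=\sqrt{u^2-6}>0.75$. Then
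$u\le11y$, so that $u-y=6/(u+y)\ge1/(2y)$ and
\[
t^2-(y-z)^2-4=2+2b(u-y)\ge2+b/y .
\]
By \eqref{eq:yG}, the right-hand side of \eqref{eq:stoploss} is at most
$4(2+b/y)\ps(y)$. Markov's inequality and the bound $r(u)\le r(y)+u-y$ now give
\[
\P(d_A\ge t)\le4\ps(y)=4e^3\,\frac{r(u)}{r(y)}\,\ps(u)
\le4e^3\Big(1+\frac{u-y}{r(y)}\Big)\ps(u).
\]
Here $u-y<6/3.32<1.82$ and $r(y)>r(0.75)=1.32\ldots>1.3$. So the factor in front
of $\ps(u)$ is less than $4e^3\cdot2.4<200$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Let $x=(\tilde x,\om)$, and let $v$ and $w$ attain the minimum in the first line
of \eqref{eq:d} for $d_{A_\om}(\tilde x)$ and $d_B(\tilde x)$, respectively. The
convex hull of $\{\Delta(x,x')\colon x'\in A\}$ contains $(v,0)$, and it
contains $(w,\tau)$ for some $\tau\in[0,1]$. Hence
\[
d_A(x)^2\le|(1-p)v+pw|^2+p^2\le(1-p)|v|^2+p|w|^2+p^2 .
\]
For $p=1$ the vector $v$ is not needed.
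\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We show by induction that $\E d_A^2\le-2\ln\P(A)$. This is clear for $n=0$. For
$n\ge1$, define $p=p(\om)\in[0,1]$ by $\tP(A_\om)=(1-p)\tP(B)$. One has
$-(1-p)\ln(1-p)\le p-p^2/2$, with $0\ln0:=0$. So Lemma~\ref{lem:rec} and the
induction hypothesis give
\[
\tE\,d_A(\cdot,\om)^2\le-2\ln\tP(B)+p^2-2(1-p)\ln(1-p)\le-2\ln\tP(B)+2p .
\]
It remains to note that
$\int p\,d\mu_n=1-\P(A)/\tP(B)\le\ln\big(\tP(B)/\P(A)\big)$.

Next, let $X$ have law $\P$, and let $X^{(i)}$ be obtained from $X$ by
resampling the $i$th coordinate independently. The Efron--Stein inequality
\cite[Theorem~3.1]{blm} states that
$\Var F(X)\le\E\sum_i\big(F(X)-F(X^{(i)})\big)_+^2$ for square-integrable $F$.
If $a$ attains the maximum in \eqref{eq:d} at $X$, then
$d_A(X^{(i)})\ge d_A(X)-a_i$, and so
$\big(d_A(X)^2-d_A(X^{(i)})^2\big)_+\le2a_i\,d_A(X)$. Hence
$\Var d_A^2\le4\E d_A^2\le4\ell(z)^2$, and
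\[
\E(d_A^2-s)_+\le(\E d_A^2-s)_++\tfrac12\E\big|d_A^2-\E d_A^2\big|
\le\big(\ell(z)^2-s\big)_++\ell(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R1} ($R_1$)]
Here $w:=-\rho(s)\in[0,\de]$ and $y:=z-w\ge-\de$. Since $r(-\de)=0.62\ldots$, we
have $r>\frac12$ on $[y,z]$ and $r(y)-y\le r(-\de)+\de<1$. By \eqref{eq:G},
\begin{align*}
h(z,s)&=\ps(z)\exp\Big(\int_y^zr\Big)\big(1-w(r(y)-y)\big)\\
&\ge\ps(z)\big(1+\tfrac w2\big)(1-w)\ge0.8\,\ps(z).
\end{align*}
On the other hand, $q:=\ps(z)\le\ps(-\de)<0.62$. The function $-2\ln(1-q)/q$ is
increasing in $q$ and equals $3.12\ldots$ at $q=0.62$. So
$\ell(z)^2\le3.2\,\ps(z)\le4h(z,s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R2} ($R_2$)]
Write $\rho:=\rho(s)\ge0$, $\ell:=\ell(z)$, and $b:=-z=\rho+w$, where
$0\le w\le\de$. One has $\ps(-w)\ge\frac12+\vpi(\de)w$ and, by convexity,
$G(-w)\ge\vpi(0)+\frac w2$. Since $\vpi(0)>\vpi(\de)>0.38$,
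\begin{equation}\label{eq:h>}
4h(z,s)\ge2+1.5w+1.5\rho+2\rho w .
\end{equation}

For $u\ge0$ we have $r(u)\le u+r(0)<u+0.8$. This gives two bounds on $\ell$:
\begin{align}
\ell^2&=2\ln2+2\int_0^br\le b^2+1.6b+1.39\le(b+1.18)^2,\label{eq:l1}\\
\ell^2&=b^2+\ln(2\pi)+2\ln r(b)\le b^2+\tfrac b2+3.02.\label{eq:l2}
\end{align}
In \eqref{eq:l2} we also used $\ln u\le\ln4-1+u/4$.

If $\rho\le\sqrt3$, then $s=1+2\sqrt3\,\rho\ge1+\rho^2+1.6\rho$, and by
\eqref{eq:l1}
\[
\ell^2-s\le2\rho w+w^2+1.6w+0.39\le2\rho w+1.9w+0.39 .
\]
If $\rho\ge\sqrt3$, then $s=\rho^2+4$, and by \eqref{eq:l2}
\[
\ell^2-s\le2\rho w+w^2+\tfrac12(\rho+w)-0.98\le2\rho w+\tfrac12\rho .
\]
Since $\ell\le\rho+w+1.18$, in both cases
\[
(\ell^2-s)_++\ell\le1.57+2.9w+1.5\rho+2\rho w .
\]
This is at most the right-hand side of \eqref{eq:h>}, because $1.4\,\de<0.43$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Let $\rho:=\rho(s)\ge0$. The derivative of $h(z,s)$ with respect to
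$\alpha=\Phi(z)$ is $-\la(z,s)$, and
\[
\la(z,s)=e^{-z\rho-\rho^2/2}\big(1+\rho\,m(z+\rho)\big)
\]
is nonincreasing in $z$. So $h$ is convex as a function of $\alpha\in(0,1)$, and
$T_{z_*,s}$ is its tangent line at $\Phi(z_*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K} ($R_0$)]
The function $K$ is continuously differentiable on $[0,1]$, and $K(0)=0$. So it
suffices to show that $K'(p)\le0$ for $0<p<1$.

Write $\rho,\sigma$ for $\rho(s),\sigma(s)$ and $\rho_j,\sigma_j$ for
$\rho(s_j),\sigma(s_j)$. Put
\[
y:=z+\rho\ge0,\qquad\eta:=\rho-\rho_2,\qquad v:=y-\eta,\qquad
k:=(1-p)\rho_1+p\rho_2 .
\]
Then $0\le\eta\le\xi$ and $z-\xi+\rho_1=z+\rho_2=v$. Hence
\[
K(p)=\ps(v)+k\,G(v)-h(z,s)-\la(z,s)\big(\Phi(z)-\Phi(z-\xi)\big).
\]
By \eqref{eq:rho'} and the inequality $\sigma_1\ge\sigma_2$, the derivatives in
$p$ satisfy
\[
\eta'=\frac{1-p}{\sigma_2},\qquad
\xi'=\frac{1-p}{\sigma_2}+\frac p{\sigma_1},\qquad
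k'=-\xi+p(1-p)\Big(\frac1{\sigma_1}-\frac1{\sigma_2}\Big)\le-\xi .
\]
In particular, $k\le k(0)=\rho$. The function $\sigma^2$ is $1$-Lipschitz and
greater than $1$, so that
\[
\sigma_2^2\ge\sigma^2-\big(1-(1-p)^2\big)\ge\sigma^2(1-p)^2 .
\]
Since $0\le\rho\le\sigma$, it follows that $\rho\eta'\le1$. Therefore
$k'\le-\xi\le-\rho\,\eta\,\eta'$.

These bounds on $k$ and $k'$, together with \eqref{eq:G} and the convexity of
$m$, give
\begin{align*}
\frac d{dp}\big(\ps(v)+k\,G(v)\big)
&=\big(\vpi(v)+k\ps(v)\big)\eta'+k'G(v)\\
&\le\vpi(v)\,\eta'\,\big[1+\rho\big(m(v)+\eta\,m'(v)\big)\big]\\
&\le\vpi(v)\,\eta'\,\big[1+\rho\,m(y)\big].
\end{align*}
Since $\la(z,s)=[1+\rho\,m(y)]\,\vpi(y)/\vpi(z)$, we get
\[
K'(p)\le\big[1+\rho\,m(y)\big]
\Big(\vpi(v)\,\eta'-\frac{\vpi(y)\,\vpi(z-\xi)}{\vpi(z)}\,\xi'\Big).
\]
It remains to prove that
\begin{equation}\label{eq:key}
\ln\frac{\vpi(v)\,\vpi(z)}{\vpi(y)\,\vpi(z-\xi)}\le\ln\frac{\xi'}{\eta'} .
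\end{equation}
We shall see that $p+p^2/6$ lies between the two sides.

By \eqref{eq:rho'}, the inverse of the function $\rho(\cdot)$ has derivative
$2\max(u,\sqrt3\,)$ at $u$. So
\[
2p=s_1-s_2=\int_{\rho_2}^{\rho_1}2\max(u,\sqrt3\,)\,du .
\]
This integral is at least $2\sqrt3\,\xi$, and it is also at least
$\rho_1^2-\rho_2^2=2\rho_1\xi-\xi^2$. Thus
\begin{equation}\label{eq:xi}
\xi\le\frac p{\sqrt3}\quad\text{and}\quad
\rho_1\xi\le p+\frac{\xi^2}2\le p+\frac{p^2}6 .
\end{equation}

Recall that $y\ge0$, $\eta\le\xi$, and $\xi-\eta=\rho_1-\rho$. The left-hand
side of \eqref{eq:key} equals
\[
y\eta-\frac{\eta^2}2-(y-\rho)\xi+\frac{\xi^2}2
=\rho\,\xi+(\xi-\eta)\Big(\frac{\xi+\eta}2-y\Big)
\le\rho_1\xi\le p+\frac{p^2}6 .
\]

For the right-hand side, note that $\sigma_1-\sigma_2\le\xi$ and
$\sigma_1\ge\sqrt3$. So, by \eqref{eq:xi},
\[
\frac{\xi'}{\eta'}=\frac{1-p\,(\sigma_1-\sigma_2)/\sigma_1}{1-p}
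\ge\frac{1-p^2/3}{1-p}.
\]
Finally,
\[
\ln\frac{1-p^2/3}{1-p}
=\sum_{j\ge1}\frac{p^{2j-1}}{2j-1}
+\sum_{j\ge1}\Big(\frac12-\frac1{3^j}\Big)\frac{p^{2j}}j
\ge p+\frac{p^2}6 .
\]
This proves \eqref{eq:key} and the lemma.
\end{proof}

\end{document}
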